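\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Witt groups of smooth real curves\\ by norms and divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Knebusch \cite{Kn} determined the Witt group of a smooth complete curve over a real closed field, and Monnier \cite{Mo} gave explicit formulas for all smooth curves. Following Sujatha \cite{Su}, Monnier compares the graded Witt group with unramified cohomology. He then computes the \'etale cohomology of the curve from Witt's theorem on the Brauer group and from results of Colliot-Th\'el\`ene and Scheiderer \cite{CT-S} on Picard groups and high degree cohomology. Knebusch's theorem on the separation of real components completes the argument. Over $\RR$, Karoubi, Schlichting and Weibel \cite{KSW} have given another approach through equivariant topological $K$-theory, and Lerbet \cite{Le} has recently treated twisted Witt groups through the cohomology of the sheaves $\mathbf{I}^n$.

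This note proves Monnier's formulas, over any real closed field, without these tools. Torsion forms over the function field are parametrized by norms from the complexified curve, and their residues are given by a divisor map taken modulo $2$. One application of the snake lemma then gives the torsion of the Witt group, whether or not the curve is complete and whether or not it has real points. The real components play no part in this count. They enter only in the rank, where an explicit sum of Pfister forms takes the place of Knebusch's theorem.

The description of torsion forms by their discriminants is already used in \cite{Kn} and \cite{Mo}, and the auxiliary lemmas below rest on classical arguments, credited where they occur. What we add is the direct count through the exact sequence (\ref{main}).

The first section lists the textbook facts that we use. The formulas are proved in the second (Theorem \ref{witt}). The last section deduces Monnier's computation of the torsion Picard group.

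\section{Preliminaries}

Throughout, $R$ is a real closed field, $C=R(i)$ with $i^2=-1$, and $\sigma$ is complex conjugation. Let $X$ be a smooth connected curve over $R$, with function field $F$ and smooth completion $\bar X$. A closed point is \emph{real} or \emph{complex} according as its residue field is $R$ or $C$. We write $r$ and $c$ for the numbers of real and complex points of $\bar X\setminus X$, $s$ for the number of semi-algebraic connected components of $X(R)$, and $g$ for the genus of a connected component of $\bar X_C$.

If $-1$ is not a square in $F$, then $X_C$ is connected. Its function field is $K=F(i)$, and we put $Nz=z\,\sigma(z)$ for $z\in K$. If $-1$ is a square in $F$, then $X_C$ is not connected, $X(R)=\emptyset$, and $\bar X$ is itself a curve of genus $g$ over $C$.

For an abelian group $M$, the kernel and cokernel of multiplication by $n$ are written $M[n]$ and $M/n$. ``Almost all'' means all but finitely many.

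\subsection{Witt groups and signatures}

For a field $k$, let $I(k)\subset W(k)$ be the ideal of forms of even rank and $I_t(k)$ its torsion subgroup. The signed discriminant $d$ identifies $I(k)/I^2(k)$ with $k^*/k^{*2}$, and a binary form with trivial $d$ is hyperbolic. We use the following standard results.

\begin{description}
\item[(a) Purity] (\cite{CT-Sa}, \cite[\S10]{BW}). The group $W(X)$ is the subgroup of $W(F)$ on which the second residues $\partial_x$ vanish for all closed points $x\in X$. If $\varpi$ is a uniformizer at $x$ and the $a_j,b_j$ are units at $x$, then
$$\partial_x\qf{a_1,\dots,a_k,\varpi b_1,\dots,\varpi b_l}=\qf{b_1(x),\dots,b_l(x)}.$$
This lies in $W(R)=\ZZ$ or in $W(C)=\ZZ/2$. In particular, $\qf{1,-a}\in W(X)$ if and only if the order $v_x(a)$ is even for all $x\in X$.

\item[(b) Tsen's theorem.] Over the function field $k$ of a curve over $C$, every form of rank $\geq3$ is isotropic. Hence $I^2(k)=0$, and every element of $W(k)$ is $\qf{z}$ or $\qf{z}-\qf{1}$ for some $z\in k^*$.

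\item[(c) The transfer sequence] (\cite{EL}, \cite[Ch.~VII, \S3]{Lam}). Suppose $-1\notin F^{*2}$, and let $\tau_*$ be the transfer along the linear form $\tau:K\to F$, $\tau(a+bi)=b$. Then the sequence
$$W(K)\stackrel{\tau_*}{\longrightarrow}W(F)\stackrel{2}{\longrightarrow}W(F)\longrightarrow W(K)$$
is exact.

\item[(d) Pfister's theorem] (\cite[Ch.~VIII, \S3]{Lam}). The torsion of $W(F)$ is $2$-primary. It consists of the forms whose signature is zero at every ordering of $F$.

\item[(e) Real points] (\cite[Ch.~2--4]{BCR}). The components of $X(R)$ are open semi-algebraic sets. A uniformizer at a real point is a local coordinate, so it takes both signs in every neighbourhood of that point. In particular, components are infinite, and $X(R)=\emptyset$ implies $\bar X(R)=\emptyset$. By the Artin--Lang theorem, the signs that an ordering of $F$ gives to finitely many elements of $F^*$ are taken simultaneously at infinitely many points of $X(R)$.
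\end{description}

A form $q=\qf{f_1,\dots,f_n}\in W(F)$ has a signature $\sgn_xq=\sum_j\operatorname{sign}f_j(x)$ at almost all $x\in X(R)$, and two diagonal representatives give the same value at almost all $x$. For $q\in W(X)$ the signature is defined everywhere and is constant on components. This gives a homomorphism
$$\Lambda:W(X)\longrightarrow\ZZ^s.$$
By (d) and (e), its kernel is the torsion subgroup of $W(X)$. Thus $W(X)$ is torsion if $X(R)=\emptyset$. Otherwise the forms in $\ker\Lambda$ have even rank, and $\ker\Lambda$ equals
$$I_t(X):=I_t(F)\cap W(X).$$

\subsection{Jacobians and complex conjugation}

Put $J=\Pic^0(\bar X_C)$ if $X_C$ is connected, and $J=\Pic^0(\bar X)$ otherwise. The group $J$ is divisible and $J[n]\simeq(\ZZ/n)^{2g}$. The Weil pairings $e_n:J[n]\times J[n]\to\mu_n(C)$ are nondegenerate and satisfy $e_n(2x,2y)=e_{2n}(x,y)^2$ for $x,y\in J[2n]$. When $X_C$ is connected they commute with $\sigma$. See \cite{Mi} for these facts.

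Below, $\ell$ is a prime. For Witt groups we need only $\ell=2$, and only finite $L$ in the first lemma.

\begin{lem}\label{quot}
Let $D$ be a divisible group with $D[\ell]$ finite, and let $L\subset D$ be a finitely generated subgroup. Then $\dim(D/L)[\ell]=\dim D[\ell]+\operatorname{rank}L$.
\end{lem}

\begin{proof}
Count dimensions in the exact sequence
$0\to L[\ell]\to D[\ell]\to(D/L)[\ell]\to L/\ell\to0$.
\end{proof}

The next lemma is a form of the familiar fact that an anti-symplectic involution has Lagrangian eigenspaces.

\begin{lem}\label{half}
Suppose $X_C$ is connected. The divisible groups $J_\pm=(1\pm\sigma)J$ satisfy $J_++J_-=J$ and $\dim J_+[\ell]=\dim J_-[\ell]=g$.
\end{lem}

\begin{proof}
We have $J_++J_-\supset2J=J$. Since $\sigma$ acts on $J_\pm$ by $\pm1$, we also have $J_+\cap J_-\subset J[2]$. So $J$ is a quotient of $J_+\times J_-$ by a finite group, and the two dimensions add up to $2g$ by Lemma \ref{quot}.

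Let $x,y$ be both in $J_+[2\ell]$ or both in $J_-[2\ell]$. The root of unity $e_{2\ell}(x,y)=e_{2\ell}(\sigma x,\sigma y)$ is fixed by $\sigma$, so it is $\pm1$. Hence $e_\ell(2x,2y)=1$. Thus $J_\pm[\ell]=2(J_\pm[2\ell])$ is totally isotropic, and each dimension is at most $g$.
\end{proof}

\section{Witt groups of real curves}

\subsection{Torsion forms over the function field}

The following lemma is classical (compare \cite{EL}).

\begin{lem}\label{field}
Suppose $X_C$ is connected. Then $z\mapsto\qf{1,-Nz}$ is an isomorphism $K^*/F^*K^{*2}\to I_t(F)$.
\end{lem}

\begin{proof}
For $z=a+bi$, the form $\tau_*\qf{z}$ has matrix
$\left(\begin{smallmatrix}b&a\\a&-b\end{smallmatrix}\right)$
in the basis $1,i$. It is therefore a scalar multiple of $\qf{1,-Nz}$. In particular $\tau_*\qf{1}=0$, so by (b) and (c) the elements of $W(F)[2]$ are exactly the binary forms $\tau_*\qf{z}$. A binary form in $I^2(F)$ is hyperbolic. Hence $I^2(F)$ has no $2$-torsion, and by (d) it has no torsion.

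It follows that $d$ is injective on $I_t(F)$, and that $I_t(F)=W(F)[2]$. So $d$ maps $I_t(F)$ isomorphically onto $N(K^*)/F^{*2}$, with inverse $Nz\mapsto\qf{1,-Nz}$.

Finally, the norm of an element of $F^*K^{*2}$ is a square. Conversely, if $Nz=f^2$ with $f\in F^*$, then either $z=-f$ or $z=(z+f)^2/(z+\sigma z+2f)$. In both cases $z\in F^*K^{*2}$.
\end{proof}

\subsection{Torsion forms on the curve}

\begin{prop}\label{count}
We have $I_t(X)\simeq(\ZZ/2)^m$, where
\begin{description}
\item[(i)] $m=g+c$ if $X(R)\neq\emptyset$;
\item[(ii)] $m=g+1+\max(c-1,0)$ if $X(R)=\emptyset$ and $X_C$ is connected;
\item[(iii)] $m=2g+\max(c-1,0)$ if $X_C$ is not connected.
\end{description}
\end{prop}

\begin{proof}
In cases (i) and (ii), view $\Div(\bar X)$ inside $\Div(\bar X_C)$ by pull-back, and put
$$A=K^*/C^*F^*,\qquad B=\Div(\bar X_C)/\Div(\bar X).$$
Let $P$ be the cokernel of $\Pic(\bar X)\to\Pic(\bar X_C)$. The sequence
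\begin{equation}\label{ABP}
0\longrightarrow A\stackrel{\dv}{\longrightarrow}B\longrightarrow P\longrightarrow0
\end{equation}
is exact. Only injectivity needs an argument. If $\dv z$ is $\sigma$-invariant, then $z/\sigma z$ is a constant of norm $1$. By Hilbert's Theorem 90 it equals $\lambda/\sigma\lambda$ for some $\lambda\in C^*$, and then $z/\lambda\in F^*$.

Since $C^*\subset K^{*2}$, Lemma \ref{field} identifies $A/2$ with $I_t(F)$. Let us read the residues in $B$. A real point $x$ of $\bar X$ has one preimage in $\bar X_C$. It contributes nothing to $B$, and $v_x(Nz)$ is always even. A complex point $x$ has two preimages $y$ and $\sigma y$. It contributes to $B$ a summand $\ZZ$ generated by $y$, in which $\dv z$ has coordinate
$$v_y(z)-v_{\sigma y}(z)\equiv v_x(Nz)\pmod 2.$$
So $B$ is free on the complex points of $\bar X$, the map $I_t(F)=A/2\to B/2$ lists the residues at those points, and there are no other residues.

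In case (iii) put $A=F^*/C^*$, $B=\Div(\bar X)$ and $P=\Pic(\bar X)$. Then (\ref{ABP}) is again exact, $a\mapsto\qf{1,-a}$ identifies $A/2$ with $I(F)=I_t(F)$ by (b), and $A/2\to B/2$ again lists the residues.

In all cases, the snake lemma for multiplication by $2$ on (\ref{ABP}) gives the exact sequence
\begin{equation}\label{snake}
0\longrightarrow P[2]\longrightarrow I_t(F)\longrightarrow B/2\longrightarrow P/2\longrightarrow0.
\end{equation}
By (a), $I_t(X)$ is the preimage of the subspace of $B/2$ spanned by the $c$ complex points outside $X$. We obtain an exact sequence of $\ZZ/2$-vector spaces
\begin{equation}\label{main}
0\longrightarrow P[2]\longrightarrow I_t(X)\longrightarrow(\ZZ/2)^c\longrightarrow P/2.
\end{equation}

It remains to describe $P$. The image $P_0$ of $J$ in $P$ is divisible, hence a direct summand. The degree over $C$ identifies $P/P_0$ with $0$, $\ZZ/2$ and $\ZZ$ in cases (i), (ii) and (iii) respectively. So $P/2=0$ in case (i). In the other two cases $P/2=\ZZ/2$ is generated by the class of any point, and the last map of (\ref{main}) has a kernel of dimension $\max(c-1,0)$.

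In case (iii) we have $P_0=J$, so $\dim P[2]=2g$. In cases (i) and (ii), the kernel of $J\to P_0$ contains $J_+$ and is fixed pointwise by $\sigma$. Hence $J_-\to P_0$ is onto, with kernel contained in $J[2]$. Lemmas \ref{quot} and \ref{half} give $\dim P_0[2]=g$. Thus $\dim P[2]$ is $g$ in case (i) and $g+1$ in case (ii). Now (\ref{main}) gives $m$.
\end{proof}

\subsection{Signatures on the real components}

The form $\varphi$ below is the one commonly used to show that the total signature of a field has torsion cokernel (see \cite[Ch.~VIII, \S6]{Lam}). On a curve, doubling it removes its ramification.

\begin{lem}\label{rank}
For each component $S$ of $X(R)$ there are $n\geq1$ and $\varphi\in I^n(F)$ such that $2\varphi\in W(X)$, and $\Lambda(2\varphi)$ is $2^{n+1}$ on $S$ and $0$ elsewhere. Hence the image of $\Lambda$ is free of rank $s$.
\end{lem}

\begin{proof}
As $S$ is semi-algebraic, there are $f_1,\dots,f_n\in F^*$ with $n\geq 1$, and a set $T\subset\{\pm1\}^n$, such that for almost all $x\in X(R)$ we have $x\in S$ exactly when $(\operatorname{sign}f_j(x))_j\in T$. Put
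$$\varphi=\sum_{\varepsilon\in T}\qf{1,\varepsilon_1f_1}\otimes\cdots\otimes\qf{1,\varepsilon_nf_n}.$$
Its signature is $2^n$ at almost all points of $S$ and $0$ at almost all other real points.

Let $x\in X(R)$, with uniformizer $\varpi$. Write $\varphi=\alpha+\qf{\varpi}\beta$, where $\alpha$ and $\beta$ are diagonal with entries that are units at $x$. At real points near $x$, the signature of $\varphi$ is $\sgn_x\alpha\pm\sgn_x\beta$ according to the sign of $\varpi$, and both signs occur. The two values must agree, so $\sgn_x\beta=0$, that is, $\partial_x\varphi=0$. The residues at complex points lie in $\ZZ/2$. So $2\varphi\in W(X)$ by (a).
\end{proof}

\subsection{Structure of the Witt group}

\begin{thm}[Knebusch, Monnier]\label{witt}
Let $X$ be a smooth connected curve over a real closed field $R$.
\begin{description}
\item[(i)] If $X(R)\neq\emptyset$, then $W(X)\simeq\ZZ^s\oplus(\ZZ/2)^{g+c}$. Here $c=0$ when $X$ is complete.
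\item[(ii)] If $X(R)=\emptyset$ and $X_C$ is connected, then $W(X)\simeq\ZZ/4\oplus(\ZZ/2)^{g}$ when $X$ is complete, and $W(X)\simeq\ZZ/4\oplus(\ZZ/2)^{g+c-1}$ otherwise.
\item[(iii)] If $X_C$ is not connected, then $W(X)\simeq(\ZZ/2)^{2g+1}$ when $X$ is complete, and $W(X)\simeq(\ZZ/2)^{2g+c}$ otherwise.
\end{description}
\end{thm}

\begin{proof}
In case (i), $\Lambda$ has kernel $I_t(X)\simeq(\ZZ/2)^m$, and its image is free of rank $s$ by Lemma \ref{rank}. So $W(X)\simeq\ZZ^s\oplus(\ZZ/2)^m$.

In the other cases $W(X)$ is torsion. So $I_t(X)$ has index $2$, and $\qf{1}$ represents the other coset. In case (ii), $2\qf{1}$ is a nonzero element of $I_t(X)$, because $-1$ is not a square. Choosing a complement to it in $I_t(X)$ gives $W(X)\simeq\ZZ/4\oplus(\ZZ/2)^{m-1}$. In case (iii), $2\qf{1}=0$ and $W(X)\simeq(\ZZ/2)^{m+1}$. In these two cases $\bar X$ has no real point, so $X$ is complete exactly when $c=0$.

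Substituting the values of $m$ from Proposition \ref{count} finishes the proof.
\end{proof}

Monnier also states the result in terms of $u=\dim H^1_{et}(X,\ZZ/2)$. This group classifies \'etale double covers of $X$, so it is
$$E(X)=\{a\in F^*:\ v_x(a)\text{ is even for all }x\in X\}/F^{*2}.$$
That version, which was not needed above, is obtained as follows.

\begin{cor}\label{u}
We have $u=m+s$. Thus, in the three cases of Theorem \ref{witt}, $W(X)$ is isomorphic to $\ZZ^s\oplus(\ZZ/2)^{u-s}$, to $\ZZ/4\oplus(\ZZ/2)^{u-1}$ and to $(\ZZ/2)^{u+1}$ respectively.
\end{cor}

\begin{proof}
Consider the homomorphism $E(X)\to\{\pm1\}^s$, $a\mapsto\Lambda\qf{a}$. The map $a\mapsto\qf{1,-a}$ identifies its kernel with $I_t(X)$, since every element of $I_t(F)$ has this shape. We must show that it is onto when $s>0$.

By (b) and (c), $I^2(F)\subset2W(F)$. Since $d(2q)=(-1)^{\operatorname{rank}q}$, this gives $I^2(F)=2I(F)$, and so $I^n(F)=2^{n-1}I(F)$. Given a component $S$, write the form of Lemma \ref{rank} as $\varphi=2^{n-1}\psi$ with $\psi\in I(F)$, and let $a\in F^*$ represent $d(\psi)$. At almost all real points $x$ the sign of $a$ is $(-1)^{(\sgn_x\psi)/2}$, which is $-1$ on $S$ and $+1$ elsewhere. So $a$ changes sign at no real point of $X$, and its order at each of them is even.

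As $P/2=0$, sequence (\ref{snake}) provides $z\in K^*$ such that $a\,Nz$ has even order at all complex points. Then $a\,Nz$ lies in $E(X)$ and has the same signs as $a$.
\end{proof}

Cases (ii) and (iii) are those in which $F$ has level $2$ and $1$ respectively. Indeed, in case (ii) the form $\qf{1,1}$ is torsion, so $-1$ is a norm by Lemma \ref{field}.

\section{Torsion Picard groups of curves}

Suppose now that $X_C$ is connected and that $X$ is not complete. Let $\eta$ be the rank of the group of principal divisors of $\bar X$ supported outside $X$, so that $\mathcal{O}(X)^*\simeq R^*\times\ZZ^\eta$. Let $t$ be the number of complete components of $X(R)$. The components of $\bar X(R)$ are semi-algebraic circles, and removing $r$ points from them creates $r$ intervals. Hence $t=s-r$.

\begin{thm}[Monnier]
$\Pic(X)_{tors}\simeq(\QQ/\ZZ)^{g+r+c-\eta-1}\oplus(\ZZ/2)^t$.
\end{thm}

\begin{proof}
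Let $\pi:\bar X_C\to\bar X$ be the projection. On Picard groups we have $\pi_*\pi^*=2$ and $\pi^*\pi_*=1+\sigma$. The injectivity in (\ref{ABP}) shows that $\pi^*$ is injective, so $\pi_*J\simeq J_+$.

The classes of divisors of degree $0$ supported outside $X$ form a finitely generated subgroup $M\subset\Pic(\bar X)$ of rank $\rho=r+c-1-\eta$, and $2M\subset\pi_*J$. The image of $\pi_*J$ in $\Pic(X)$ is the divisible group $D=\pi_*J/(M\cap\pi_*J)$. By Lemmas \ref{quot} and \ref{half}, $\dim D[\ell]=g+\rho$ for every prime $\ell$. Hence $D_{tors}\simeq(\QQ/\ZZ)^{g+\rho}$.

Since $X$ is not complete, $J$ maps onto $\Pic(X_C)$. So $D=\pi_*\Pic(X_C)$ contains $2\Pic(X)$, and $\Pic(X)\simeq D\oplus V$ with $2V=0$. The map $a\mapsto[\frac12\dv a]$ gives the Kummer sequence
$$0\longrightarrow\mathcal{O}(X)^*/\mathcal{O}(X)^{*2}\longrightarrow E(X)\longrightarrow\Pic(X)[2]\longrightarrow0,$$
which is also used in \cite{Mo}. If $X(R)=\emptyset$ then $c>0$, so Proposition \ref{count} and Corollary \ref{u} give $\dim E(X)=g+c+s$ with or without real points. Therefore
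$$\dim V=(g+c+s)-(\eta+1)-(g+\rho)=s-r=t,$$
as required.
\end{proof}

\begin{thebibliography}{CT-Sa}

\bibitem[BW]{BW} P. Balmer, C. Walter, \emph{A Gersten--Witt spectral sequence for regular schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 127--152.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[CT-Sa]{CT-Sa} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. 244 (1979), 105--134.

\bibitem[CT-S]{CT-S} J.-L. Colliot-Th\'el\`ene, C. Scheiderer, \emph{Zero-cycles and cohomology on real algebraic varieties}, Topology 35 (1996), 533--559.

\bibitem[EL]{EL} R. Elman, T. Y. Lam, \emph{Quadratic forms under algebraic extensions}, Math. Ann. 219 (1976), 21--42.

\bibitem[KSW]{KSW} M. Karoubi, M. Schlichting, C. Weibel, \emph{The Witt group of real algebraic varieties}, J. Topol. 9 (2016), 1257--1302; arXiv:1506.03862.

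\bibitem[Kn]{Kn} M. Knebusch, \emph{On algebraic curves over real closed fields I, II}, Math. Z. 150 (1976), 49--70, and 151 (1976), 189--205.

\bibitem[Lam]{Lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem[Le]{Le} S. Lerbet, \emph{Witt groups of smooth real curves and surfaces}, arXiv:2608.18599 (2026).

\bibitem[Mi]{Mi} J. S. Milne, \emph{Abelian varieties} (\S\S8, 16) and \emph{Jacobian varieties} (\S\S1, 2, 6), in: Arithmetic Geometry (G. Cornell, J. Silverman, eds.), Springer, 1986.

\bibitem[Mo]{Mo} J.-P. Monnier, \emph{Witt groups and torsion Picard groups of smooth real curves}, arXiv:math/0005244 (2000).

\bibitem[Su]{Su} R. Sujatha, \emph{Witt groups of real projective surfaces}, Math. Ann. 288 (1990), 89--101.

\end{thebibliography}

\end{document}
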